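\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\def\F{\mathbb F}
\def\Fb{\overline{\mathbb F}}
\def\Z{\mathbb Z}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\Cl{\operatorname{Cl}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\diag{\operatorname{diag}}
\def\pr{\operatorname{pr}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Function fields with prescribed ideal class group over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

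\begin{document}
\maketitle

\begin{abstract}
We prove that for every finite field $\F_q$, every finite abelian group is the ideal class group of infinitely many extensions of $\F_q(t)$ whose infinite places are all real or complex, as those of a number field are. When $q$ is a square, the extensions can be taken to be totally real. It follows that over a fixed finite field of square order, the group of rational points of the Jacobian of a curve, modulo the differences of the rational points of the curve, can be any finite abelian group.
\end{abstract}

\section{Introduction}

In 1999, Perret \cite{Perret} showed that every finite abelian group is the class group of a ring of $S$-integers in a global field of any given characteristic. His motivation was the classical ideal class group problem, which asks whether every finite abelian group is the class group of a number field. There the set $S$ cannot be chosen: it consists of the places above $\infty$, each of local degree $1$ or $2$. In this paper, we solve the ideal class group problem for function fields with the same restriction at infinity, over every fixed finite field.

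By a {\em function field over $\F_q$} we mean a finite separable extension $K$ of $\F_q(t)$ with field of constants $\F_q$. Its {\em ideal class group} $\Cl(K)$ is the class group of the integral closure of $\F_q[t]$ in $K$. A place of $K$ above $t=\infty$ is called {\em infinite}. It is {\em real} if the completion is $\F_q((1/t))$, and {\em complex} if the completion is $\F_{q^2}((1/t))$. The field $K$ is {\em totally real} if all of its infinite places are real.

\begin{thm}\label{main}
Fix a prime power $q$ and a finite abelian group $G$.
\begin{enumerate}
\item[\rm (a)] There are infinitely many function fields $K$ over $\F_q$ such that every infinite place of $K$ is real or complex and $\Cl(K)\cong G$.
\item[\rm (b)] If $q$ is a square, there are infinitely many totally real function fields $K$ over $\F_q$ with $\Cl(K)\cong G$.
\end{enumerate}
\end{thm}

There is no condition on the characteristic or on the order of $G$. The content of the theorem lies in fixing $q$ and restricting the infinite places at the same time. Indeed, every ring of $S$-integers in a function field is the integral closure of $\F_q[t]$ for some choice of $t$. If places of large degree are allowed in $S$, then any unwanted divisor class can be removed by the Chebotarev density theorem.

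For number fields, Cornell \cite{Cornell} showed that $G$ is a quotient of a class group, and Yahagi \cite{Yahagi} showed that the $\ell$-part of a class group can be prescribed for one prime $\ell$. The analogue of Theorem \ref{main} is unknown even for trivial $G$, where it asks for infinitely many number fields of class number one. For function fields, Gauss's conjecture predicts infinitely many real quadratic fields of class number one over each $\F_q$ (see \cite{AB}). The closest earlier work that we know of is that of Lachaud and Vl\u{a}du\c{t} \cite{LV}. They treated a weak form of this conjecture, in which the degree may grow, and used modular curves to obtain infinitely many Galois extensions of class number one for certain squares $q$.

Our method controls the non-abelian unramified extensions as well. Let $K^{\rm ur}$ be the maximal separable extension of $K$ that is unramified everywhere and in which all infinite places of $K$ split completely. By class field theory, $\Cl(K)$ is the abelianization of $\Gal(K^{\rm ur}/K)$ (see \cite{Rosen}).

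\begin{thm}\label{ur}
In both parts of Theorem \ref{main}, the fields can be chosen so that $\Gal(K^{\rm ur}/K)\cong G$. In particular, their Hilbert class fields have class number one.
\end{thm}

When $q$ is a square, the result can also be stated with no reference to the function $t$.

\begin{cor}\label{curves}
Fix a square prime power $q$ and a finite abelian group $G$. There are smooth projective geometrically connected curves $C$ over $\F_q$ of arbitrarily large genus such that
$$\operatorname{Jac}(C)(\F_q)\big/\big\langle\, [P-Q] : P,Q\in C(\F_q)\,\big\rangle\ \cong\ G.$$
\end{cor}

We do not know whether Theorem \ref{main}(b) holds when $q$ is not a square. The degrees of our fields are unbounded, so we obtain nothing about quadratic fields, and the method does not apply to number fields.

To prove these theorems, we construct Galois extensions $L$ of a rational function field with $L^{\rm ur}=L$. The class group of every intermediate field can then be read off from the Galois group and its inertia and decomposition subgroups. The fields $L$ come from reductions of Drinfeld modular curves, twisted in the usual way so that the supersingular points become rational (see \cite{Elkies,Taelman}). For elliptic modular curves over $\F_{p^2}$, the equality $L^{\rm ur}=L$ is a theorem of Ihara \cite{Ihara}, and we follow his strategy: a cover is lifted along the congruence relation, and is then shown to be trivial by means of an amalgam and the congruence subgroup property. Ihara uses that the upper half plane is simply connected. This fails for Drinfeld's half plane, which even has equivariant \'etale covers \cite{Drinfeld2}. In its place, we use the diagonal matrices in the amalgam to move any affinoid into a neighborhood of a cusp. The subfields that we take are modelled on the classical Shimura covering. Descending them to a constant field of non-square order needs further arguments, above all in characteristic $2$.

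In Section 2, we define $L$ and study its places. In Section 3, we prove that $L^{\rm ur}=L$. Section 4 constructs the subgroups of the Galois group that give a prescribed $G$. Theorems \ref{main} and \ref{ur} and Corollary \ref{curves} are deduced in Section 5.

\section{Division fields of a Drinfeld module}

Let $r$ be a power of a prime $p$. Later we will take $q=r$ or $q=r^2$. Let $\Fb$ be an algebraic closure of $\F_r$, let $A=\F_r[T]$ and $F=\F_r(T)$, and let $\tau$ denote the map $x\mapsto x^r$. The variable $T$ is unrelated to $t$. Throughout Sections 2 and 3, fix
$$N=(T-1)M,\qquad M\in A\ \mbox{ nonconstant and coprime to } T(T-1).$$
A vector in $(A/N)^2$ is {\em unimodular} if it belongs to a basis, or equivalently if its annihilator in $A/N$ is zero. A {\em transvection} is an element of $\SL_2(A/N)$ that fixes a unimodular vector. It is conjugate in $\SL_2(A/N)$ to an upper triangular unipotent matrix, so it has trace $2$ and order dividing $p$. We use the same terms for the other quotients of $A$.

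\subsection{Drinfeld modular curves}

Let $F_\infty=\F_r((1/T))$, with $|T|=r$, and let $\mathbf C$ be the completion of an algebraic closure of $F_\infty$. Let $\Omega=\mathbf C\smallsetminus F_\infty$ be Drinfeld's half plane, and put $|z|_i=\inf_{x\in F_\infty}|z-x|$. The connected affinoids
$$\Omega_n=\{z: |z|\le r^n,\ |z|_i\ge r^{-n}\}$$
form an increasing admissible covering of $\Omega$. Write $\Omega(\rho)=\{z:|z|_i\ge\rho\}$, and let $\Gamma\subset\SL_2(A)$ be the principal congruence subgroup of level $N$.

A level structure on a Drinfeld $A$-module $\psi$ of rank $2$ is an isomorphism $\lambda:(A/N)^2\to\psi[N]$. A matrix $g\in\GL_2(A/N)$ acts on level structures by $\lambda\mapsto\lambda\circ g$. We need the following standard facts. For (a), see \cite[\S\S5, 9]{Drinfeld} and \cite{Lehmkuhl,Heiden}. For (b) and (c), see \cite[\S6]{Drinfeld} and \cite[\S2]{GR}.

\begin{theorem}[Drinfeld]\label{moduli}\
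\begin{enumerate}
\item[\rm (a)] The pairs $(\psi,\lambda)$ over $A[1/N]$-schemes have a fine moduli scheme $Y(N)$. It is open in a smooth projective curve $X(N)$ over $A[1/N]$, to which the action of $\GL_2(A/N)$ extends. The complement, consisting of the cusps, is finite over $A[1/N]$.
\item[\rm (b)] For $\mu\in\GL_2(A/N)$ and $z\in\Omega$, let $u_\mu(z)\in Y(N)(\mathbf C)$ be the Drinfeld module of the lattice $Az+A$, with the level structure given by $e\mapsto (z,1)\mu e/N$ on column vectors $e$. Then $u_\mu$ identifies $\Gamma\backslash\Omega$ with a connected component of $Y(N)_{\mathbf C}^{\rm an}$, and every component arises in this way.
\item[\rm (c)] Given $\mu$ and $\gamma\in\GL_2(A)$, there is a cusp each of whose neighborhoods in $X(N)^{\rm an}_{\mathbf C}$ contains $u_\mu(\gamma\,\Omega(\rho))$ for all large $\rho$.
\end{enumerate}
\end{theorem}

Let $R=\Fb[[T]]$, an $A[1/N]$-algebra with residue field $\Fb$. Fix an embedding of $A$-algebras $R\hookrightarrow\mathbf C$, with no regard to topology. One exists because $\mathbf C$ is algebraically closed and its transcendence degree over $F$ is the cardinality of $R$. The ring $R$ is strictly henselian. Hence, by Stein factorization, each connected component of a smooth proper $R$-scheme has connected fibers over $\Fb$ and over $\mathbf C$.

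\begin{lemma}\label{components}
Let $X$ be a connected component of $X(N)_{\Fb}$. Every $g\in\GL_2(A/N)$ with $\det g\in\F_r^\times$ preserves $X$. If $g$ is a transvection, then it has a fixed point on $X$.
\end{lemma}

\begin{proof}
Let $\cX$ be the component of $X(N)_R$ containing $X$, and choose $\mu$ so that $u_\mu$ maps into $\cX_{\mathbf C}$. For $\gamma\in\GL_2(A)$, the definition of $u_\mu$ gives
$$u_\mu(\gamma z)=u_\mu(z)\cdot\mu^{-1}\gamma^{\top}\mu.$$
Since $\SL_2(A)\to\SL_2(A/N)$ is surjective, we can write $g=\mu^{-1}\gamma^{\top}\mu$. Thus $g$ preserves $\cX$. If $g$ is a transvection, we can take $\gamma=\gamma_0\gamma_1\gamma_0^{-1}$ with $\gamma_0\in\SL_2(A)$ and $\gamma_1$ a translation. Then $\gamma$ preserves the sets $\gamma_0\Omega(\rho)$, so $g$ fixes a cusp of $\cX_{\mathbf C}$. The fixed locus of $g$ in $\cX$ is therefore nonempty and proper over $R$, so it meets $X$.
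\end{proof}

\subsection{The field $L$ and its Galois group}

Let $k=\F_r(t)$, regarded as an $A$-field by $T\mapsto0$. We work with the Drinfeld module over $k$ given by
$$\phi_T=t^{-1}\tau+(1-t^{-1})\tau^2.$$
Note that $1\in\phi[T-1]$. Let $\wt L=\Fb k(\phi[N])$ and $\wt\cG=\Gal(\wt L/k)$. We write an element of $\wt\cG$ as $(g,d)\in\GL(\phi[N])\times\widehat\Z$, where $g$ is its action on $\phi[N]$ and $\tau^d$ is its action on $\Fb$.

We first identify $\wt L$. Given $(\psi,\lambda)$ over an $\Fb$-scheme, there is a unique coordinate on $\psi$ in which the $(T-1)$-torsion point $\lambda(Me_1)$ equals $1$. In this coordinate $\psi_T=g_1\tau+g_2\tau^2$ with $g_1+g_2=1$. The coefficient $g_1$ and the values of $\lambda$ are thus functions on $Y(N)_{\Fb}$. Choose a level structure $\lambda$ on $\phi$ with $\lambda(Me_1)=1$. Then $(\phi,\lambda)$ is the generic point of a component $X$ of $X(N)_{\Fb}$, and
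$$\Fb(X)=\wt L.$$
Lemma \ref{components} now shows that
\begin{equation}\label{geom}
(g,0)\in\wt\cG\quad\mbox{ whenever $\det g\in\F_r^\times$ and $g$ fixes $1\in\phi[T-1]$.}
\end{equation}

At $t=\infty$, the module $\phi$ has good reduction $\overline\phi_T=\tau^2$, so $\wt L/k$ is unramified there. Fix a Frobenius element $(\Pi,1)$ at an infinite place. It acts as $\tau$ on $\overline\phi[N]=\ker N(\tau^2)$. This kernel is a torsion module of the tautological Drinfeld $\F_r[\tau]$-module of rank one, so it is free of rank one over $\F_r[\tau]/(N(\tau^2))$. Hence
\begin{equation}\label{Pi}
\phi[N]\cong (A/N)[x]/(x^2-T),\quad\mbox{ with $\Pi$ acting as multiplication by $x$.}
\end{equation}
In particular $\Pi^2=T$ and $\det\Pi=-T$, and $\Pi$ acts nontrivially on $\phi[T-1]$.

The element $\zeta=(\Pi,1)^2=(T,2)$ is central in $\wt\cG$. We define
$$L=\{f\in\wt L:\zeta(f)=f\},\qquad \cG=\Gal(L/k).$$
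The closed subgroup generated by $\zeta$ maps isomorphically onto $\Gal(\Fb/\F_{r^2})$. So $L$ is a finite extension of $k$ with constant field $\F_{r^2}$, and $\wt L=\Fb L$. The decomposition groups in $\cG$ of the infinite places have order $2$, and are generated by the conjugates of the image of $(\Pi,1)$. Thus $L$ is a totally real function field over $\F_{r^2}$. We call an element of $\cG$ {\em odd} if it acts nontrivially on $\F_{r^2}$.

Let $\Phi$ be the Frobenius endomorphism of $X(N)_{\Fb}$ relative to $\F_r$, so that $\Phi(\psi,\lambda)=(\psi^{(r)},\tau\lambda)$. Let $\langle T\rangle$ denote the action of the scalar matrix $T$, and put
$$\Phi'=\langle T\rangle^{-1}\Phi,\qquad \Psi=\Phi'\Phi.$$

\begin{lemma}\label{frob}
The map $\Psi$ preserves $X$, and it is the Frobenius endomorphism of the model of $X$ over $\F_{r^2}$ with function field $L$.
\end{lemma}

\begin{proof}
The Frobenius endomorphism of this model acts on $\wt L$ by $f\mapsto\zeta^{-1}(f)^{r^2}$. It therefore sends the generic point $(\phi,\lambda)$ to $(\phi^{(r^2)},\tau^2\circ T^{-1}\lambda)=\Psi(\phi,\lambda)$.
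\end{proof}

Most of our subgroups will lie in the group
$$\cD=\{(\gamma,d)\in\GL_2(A/M)\times\Z:\det\gamma=T^d\}\big/\langle(T,2)\rangle.$$
To embed $\cD$ in $\cG$, choose any basis of $\phi[M]$. Given $(\gamma,d)$, let $g$ act as $\gamma$ on $\phi[M]$ and trivially on $\phi[T-1]$. Then $\Pi^{-d}g$ fixes $1\in\phi[T-1]$ and has determinant $(-1)^d$, so $(g,d)\in\wt\cG$ by \eqref{geom}. This gives the embedding. The classes with $d=0$ form a subgroup $\SL_2(A/M)\subset\cD$.

\subsection{The finite places of $L$}

\begin{proposition}\label{places}\
\begin{enumerate}
\item[\rm (a)] Every place of $L$ with residue field $\F_{r^2}$ is infinite.
\item[\rm (b)] An element of $\cD$ lies in the inertia group of some place of $L$ if and only if it is a transvection in $\SL_2(A/M)$.
\item[\rm (c)] The decomposition groups of the infinite places meet $\cD$ trivially.
\end{enumerate}
\end{proposition}

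\begin{proof}
Choose $c\in k^{\rm sep}$ with $c^{r-1}=t$, and put $\phi'=c^{-1}\phi c$. Then
$$\phi'_T=\tau+t^r(t-1)\tau^2,\qquad \phi'[N]=c^{-1}\phi[N].$$
Let $v$ be a valuation of $k^{\rm sep}$ above a finite place of $k$. Its residue field is $\Fb$, and $\phi'$ reduces to a module $\psi$ of rank $1$ or $2$ with $\psi_T=\tau+\delta\tau^2$. The polynomial $\psi_N$ is separable because $N(0)\neq0$. Hence reduction is an isomorphism from the $v$-integral elements of $\phi'[N]$ onto $\psi[N]$, which is isomorphic to $A/N$ or $(A/N)^2$.

(a) Suppose that $v$ restricts to a place of $L$ with residue field $\F_{r^2}$. This place is inert in $\wt L=\Fb L$. So $\zeta$ extends to an automorphism of $k^{\rm sep}$ that preserves $v$ and acts as $\tau^2$ on the residue field. Write $\zeta(c)=\epsilon c$ with $\epsilon\in\F_r^\times$. Since $\zeta$ acts as $\phi_T$ on $\phi[N]$, we have $\epsilon\zeta(y)=\phi'_T(y)$ for $y\in\phi'[N]$. Every $y\in\psi[N]$ thus satisfies
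$$\epsilon y^{r^2}=y^r+\delta y^{r^2}.$$
This equation has at most $r$ solutions, whereas $\#\psi[N]\ge r^{\deg N}\ge r^2$. This is a contradiction.

(b) An element $\sigma$ of the inertia group of $v$ fixes $\Fb$ and the integral elements of $\phi'[N]$. It therefore multiplies some unimodular vector of $\phi[N]$ by $\sigma(c)/c\in\F_r^\times$. If its image in $\cG$ lies in $\cD$, then it acts trivially on $\phi[T-1]$, so this scalar is $1$ and the image is a transvection. As the infinite places are unramified, this proves one direction. Conversely, a transvection fixes a point of $X$ by Lemma \ref{components}. It is $\Fb$-linear, so it lies in the inertia group of that point.

(c) The group $\cD$ acts trivially on $\phi[T-1]$, and no conjugate of $\Pi$ does.
\end{proof}

\section{Unramified extensions of $L$}

This section proves the analogue of Ihara's theorem that we need.

\begin{theorem}\label{ihara}
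We have $L^{\rm ur}=L$.
\end{theorem}

\subsection{The Hecke correspondence at $T$}

Put $X'=\Phi(X)$. The map $\Phi'$ permutes the components of $X(N)_{\Fb}$, and by Lemma \ref{frob}, $X'$ is the one that it sends to $X$. Let $\cX$ and $\cX'$ be the components of $X(N)_R$ containing $X$ and $X'$. Consider the two curves
$$Z_1=\{(x,\Phi x):x\in X\},\qquad Z_2=\{(\Phi'y,y):y\in X'\}$$
in $X\times X'$. Choose $\mu$ so that $u=u_\mu$ maps into $\cX_{\mathbf C}$, and put
$$\mu'=\diag(1,T)\mu,\qquad u'(z)=u_{\mu'}(Tz).$$
Thus $u'(z)$ is the module of the lattice $Az+T^{-1}A$, with the level structure induced from $u(z)$. The next lemma is a form of the Kronecker congruence relation (compare \cite{Gekeler}).

\begin{lemma}\label{hecke}
There is a closed subscheme $\cZ\subset\cX\times_R\cX'$ whose special fiber is supported on $Z_1\cup Z_2$, such that $(u,u')$ maps $\Omega$ into $\cZ^{\rm an}_{\mathbf C}$.
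\end{lemma}

\begin{proof}
Let $\cH$ classify triples $(\psi,\lambda,f)$ over $R$-schemes, where $f:\psi\to\psi'$ is an isogeny of degree one in $\tau$, with invertible leading coefficient, that divides $\psi_T$ on the right. Write $\psi_T=T+g_1\tau+g_2\tau^2$, and normalize $f=\tau-\alpha$. Then $\psi_T=\hat ff$, where
$$\hat f=g_2\tau+\beta,\qquad \beta=g_1+g_2\alpha^r,\qquad \alpha\beta=-T,$$
and $\psi'_T=f\hat f$. So $\cH$ is defined over $Y(N)_R$ by the equation $g_2\alpha^{r+1}+g_1\alpha+T=0$, and the forgetful map $\pi_1:\cH\to Y(N)_R$ is finite and flat. The map $(\psi,\lambda,f)\mapsto(\psi',f\lambda,\hat f)$ is an automorphism of $\cH$, since its square is $\langle T\rangle$. Hence $\pi_2(\psi,\lambda,f)=(\psi',f\lambda)$ is also a finite map to $Y(N)_R$.

At a point of the special fiber we have $\alpha\beta=0$. If $\alpha=0$, then $f=\tau$, and $\pi_2=\Phi\pi_1$ at that point. If $\beta=0$, then $\hat f=g_2\tau$, so $\Phi(\psi',f\lambda)\cong(\psi,\hat ff\lambda)=(\psi,T\lambda)$. That is, $\pi_1=\Phi'\pi_2$ at that point.

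Let $\cZ^\circ$ be the image of $\pi_1^{-1}(\cX)$ under $(\pi_1,\pi_2)$, and let $\cZ$ be its reduced closure in $\cX\times_RX(N)_R$. We have just seen that the special fiber of $\cZ^\circ$ lies in $Z_1\cup Z_2$. Since $\pi_1$ and $\pi_2$ are finite, both coordinates of any point of $\cZ\smallsetminus\cZ^\circ$ are cusps. There are finitely many such points in the special fiber. But $\cZ$ is flat over $R$ of relative dimension one, so its special fiber has no isolated points. That fiber is therefore supported on $Z_1\cup Z_2$. Every irreducible component of $\cZ$ meets it, so $\cZ\subset\cX\times_R\cX'$.

Finally, the inclusion $Az+A\subset Az+T^{-1}A$ defines a point of $\cH(\mathbf C)$ with image $(u(z),u'(z))$. As $\Omega$ is reduced, $(u,u')$ factors through $\cZ^{\rm an}_{\mathbf C}$.
\end{proof}

\subsection{Lifting a cover}

Let $E\subset L^{\rm ur}$ be a finite extension of $L$, of degree $m$. The infinite places of $L$ split in $E$, so $E$ has constant field $\F_{r^2}$. Thus $\Fb E$ is the function field of a connected finite \'etale cover $W\to X$ of degree $m$. Let $W'=\Phi'^*W$, a cover of $X'$.

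For a proper $R$-scheme, restriction to the reduced special fiber is an equivalence between the categories of finite \'etale covers \cite[Exp.~I, 8.3 and Exp.~X, 2.1]{SGA}. So $W$ and $W'$ lift to finite \'etale covers $\cW\to\cX$ and $\cW'\to\cX'$. The curve $\cW_{\mathbf C}$ is connected, because $\cW$ is connected, smooth and proper over $R$.

\begin{proposition}\label{lift}
The covers $\pr_1^*\cW$ and $\pr_2^*\cW'$ are isomorphic over $\cZ$.
\end{proposition}

\begin{proof}
By Lemma \ref{hecke} and the equivalence above, it is enough to give an isomorphism over $Z_1\cup Z_2$. This means a section over $Z_1\cup Z_2$ of the finite \'etale scheme $I=\operatorname{Isom}(\pr_1^*W,\pr_2^*W')$.

Over $Z_2\cong X'$, both covers are $\Phi'^*W$, and we take the identity. Over $Z_1\cong X$, the covers are $W$ and $\Psi^*W$. Let $\Psi_W$ be the Frobenius endomorphism of the model of $W$ with function field $E$. It lies over $\Psi$ by Lemma \ref{frob}. Since $W\to X$ is \'etale, it induces an isomorphism $W\to\Psi^*W$, and we take this one.

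Let $(x,y)\in Z_1\cap Z_2$. Then $\Psi x=x$, so $x$ is rational over $\F_{r^2}$. The two isomorphisms at $(x,y)$ are the identity of the fiber $W_x$ and the restriction of $\Psi_W$ to $W_x$. By Proposition \ref{places}(a), $x$ is an infinite place, so it splits completely in $E$. Hence $\Psi_W$ fixes $W_x$ pointwise, and the two sections agree at $(x,y)$. As $I$ is \'etale, they agree on the scheme-theoretic intersection of $Z_1$ and $Z_2$, and so they glue.
\end{proof}

\subsection{Covers of the half plane}

The next lemma is where we use that the covers are unramified at the cusps.

\begin{lemma}\label{cusp}
Let $V$ be a finite \'etale cover of the component of $X(N)_{\mathbf C}$ containing the image of $u_\nu$, where $\nu\in\GL_2(A/N)$. Give $u_\nu^*V\to\Omega$ its natural action of $\Gamma$.
\begin{enumerate}
\item[\rm (a)] The cover $u_\nu^*V$ is trivial over $\Omega(\rho)$ for some $\rho$.
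\item[\rm (b)] Every section of $u_\nu^*V$ over $\Omega$ is fixed by every unipotent element of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each cusp has an analytic neighborhood over which $V$ is trivial, so (a) follows from Theorem \ref{moduli}(c).

For (b), write a nontrivial unipotent element of $\Gamma$ as $\gamma=\gamma_0\gamma_1\gamma_0^{-1}$, where $\gamma_0\in\GL_2(A)$ and $\gamma_1z=z+b$. Choose $\rho$ so that $u_\nu(\gamma_0\Omega(\rho))$ lies in an open set $U$ over which $V$ is trivial. Choose $z_0$ with $|z_0|_i>\max(\rho,|b|)$. Then
$$D=\gamma_0\{z:|z-z_0|\le|b|\}$$
is connected, is stable under $\gamma$, and lies in $\gamma_0\Omega(\rho)$. A section of $u_\nu^*V$ is a lift $s:\Omega\to V^{\rm an}$ of $u_\nu$. It maps $D$ into a single sheet over $U$. Since $u_\nu\gamma=u_\nu$, we get $s\gamma=s$ on $D$. Two lifts that agree at one point agree on the connected space $\Omega$.
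\end{proof}

Let $\Gamma_T$ be the group of matrices in $\SL_2(A[1/T])$ that are congruent to $1$ modulo $N$, and let
$$\Gamma'=\diag(T,1)^{-1}\,\Gamma\,\diag(T,1).$$
The map $u'$ is invariant under $\Gamma'$.

\begin{theorem}[Ihara, Serre]\label{serre}\
\begin{enumerate}
\item[\rm (a)] The group $\Gamma_T$ is the amalgamated product $\Gamma*_{\Gamma\cap\Gamma'}\Gamma'$. Each of its elements of finite order is conjugate into $\Gamma$ or $\Gamma'$.
\item[\rm (b)] The group $\Gamma_T$ is generated by its unipotent elements.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $\Gamma_T$ contains the elementary matrices with off-diagonal entry in $NA[1/T]$, so it is dense in $\SL_2(\F_r((T)))$. A dense subgroup is the amalgam of the stabilizers of two adjacent vertices of the tree \cite[II.1.4]{Trees}, and here these are $\Gamma$ and $\Gamma'$. The assertion on elements of finite order holds in any amalgam \cite[I.1.3]{Trees}.

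Part (b) is a case of Serre's solution of the congruence subgroup problem \cite[Th\'eor\`eme 2 and its corollaries]{Serre}. If $\cO_S$ is a ring of $S$-integers in a global function field with $\#S\ge2$, and $\mathfrak a$ is a nonzero ideal, then the kernel of $\SL_2(\cO_S)\to\SL_2(\cO_S/\mathfrak a)$ is the normal closure of the elementary matrices with off-diagonal entry in $\mathfrak a$.
\end{proof}

\subsection{Proof of Theorem \ref{ihara}}

We must show that $m=1$. Let $\mathbf W=u^*\cW_{\mathbf C}$, a finite \'etale cover of $\Omega$ of degree $m$ with an action of $\Gamma$. Pulling back Proposition \ref{lift} along $(u,u')$ gives an isomorphism $\mathbf W\cong u'^*\cW'_{\mathbf C}$, and hence an action of $\Gamma'$ on $\mathbf W$. The two actions agree on $\Gamma\cap\Gamma'$, because $(u,u')$ is invariant under that group. By Theorem \ref{serre}(a), they extend to an action of $\Gamma_T$ on $\mathbf W$, lying over its action on $\Omega$.

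We claim that $\mathbf W$ is a trivial cover. By Lemma \ref{cusp}(a), it is trivial over some $\Omega(\rho)$. There are arbitrarily large $j$ with $T^j\equiv1\bmod N$. For such $j$, the matrix $\diag(T^j,T^{-j})$ lies in $\Gamma_T$ and multiplies $|z|_i$ by $r^{2j}$. Given $n$, it maps $\Omega_n$ into $\Omega(\rho)$ once $j$ is large. So $\mathbf W$ is trivial over every $\Omega_n$. Since these affinoids are connected, each of the $m$ sections over $\Omega_n$ extends uniquely to $\Omega_{n+1}$. Therefore
$$\mathbf W=\Omega\times\Sigma,$$
where $\Sigma$ is the set of global sections and $\#\Sigma=m$.

The group $\Gamma_T$ acts on $\Sigma$. By Lemma \ref{cusp}(b), applied with $\nu=\mu$ and with $\nu=\mu'$, the unipotent elements of $\Gamma$ and of $\Gamma'$ act trivially. A unipotent element of $\Gamma_T$ has order dividing $p$, so it is conjugate to one of these. By Theorem \ref{serre}(b), all of $\Gamma_T$ acts trivially on $\Sigma$.

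The part of $\cW^{\rm an}_{\mathbf C}$ away from the cusps is thus $\Gamma\backslash\mathbf W=(\Gamma\backslash\Omega)\times\Sigma$. It is the analytification of a connected curve, so it is connected. Hence $m=1$. \hfill$\square$

\section{Subfields of $L$ with prescribed unramified Galois group}

For a subgroup $H\subset\cG$, let $H_0$ be the normal subgroup of $H$ generated by its intersections with all inertia groups and with the decomposition groups of the infinite places.

\begin{proposition}\label{subfield}
Let $K=L^H$.
\begin{enumerate}
\item[\rm (a)] We have $\Gal(K^{\rm ur}/K)\cong H/H_0$. If $H\subset\cD$, then $H_0$ is generated by the transvections in $H$.
\item[\rm (b)] If $H$ has no odd element, then $K$ is a totally real function field over $\F_{r^2}$. Otherwise, $K$ is a function field over $\F_r$ whose infinite places are all real or complex.
\end{enumerate}
\end{proposition}

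\begin{proof}
We have $K^{\rm ur}L\subset L^{\rm ur}$, so $K^{\rm ur}\subset L$ by Theorem \ref{ihara}. Hence $K^{\rm ur}=L^{H_0}$. The second assertion of (a) follows from Proposition \ref{places}(b) and (c). Part (b) holds because $L$ has constant field $\F_{r^2}$, and its completion at each infinite place is $\F_{r^2}((1/t))$.
\end{proof}

It remains to choose $M$ and $H$ with $H/H_0\cong G$.

\subsection{Diagonal subgroups}

\begin{lemma}\label{level}
Let $G$ be a finite abelian group. There are a polynomial $M$ coprime to $T(T-1)$ and an embedding $G\hookrightarrow(A/M)^\times$ with the following properties.
\begin{enumerate}
\item[\rm (a)] The image of $G$ is trivial modulo some prime $\ell_0\mid M$, whose degree can be taken arbitrarily large.
\item[\rm (b)] If $p$ is odd or $\#G$ is odd, then $T\equiv a^2\bmod M$ for some $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d\ge3$, the square of a generator of $\F_{r^d}^\times$ lies in no proper subfield. Its minimal polynomial is a prime $\ell$ of degree $d$ modulo which $T$ is a square. Write $G$ as a product of cyclic groups of prime power order, and use a different such prime for each factor. A factor of order $n$ prime to $p$ embeds in $(A/\ell)^\times$ if we choose $d$ with $n\mid r^d-1$. A factor of order $p^e$ is isomorphic to the subgroup generated by $1+\ell$ in $(A/\ell^{p^e})^\times$. If $p$ is odd, then $T$ remains a square modulo $\ell^{p^e}$ by Hensel's lemma. Let $M$ be the product of these moduli and one further such prime $\ell_0$.
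\end{proof}

For $b\in(A/M)^\times$, put $\Delta(b)=\diag(b,b^{-1})\in\SL_2(A/M)$.

\begin{lemma}\label{diagonal}
If $\Delta(b)$ is a transvection, then $b=1$.
\end{lemma}

\begin{proof}
If $\Delta(b)$ fixes a unimodular vector, then $b-1$ annihilates both of its coordinates.
\end{proof}

Take $M$ as in Lemma \ref{level}. The group
\begin{equation}\label{H1}
H=\Delta(G)\subset\SL_2(A/M)
\end{equation}
has no odd element, and $H/H_0\cong G$ by Lemma \ref{diagonal}. In the next three subsections, we construct a group $H$ with $H/H_0\cong G$ that does contain an odd element.

\subsection{Groups of odd order}\label{odd}

Suppose that $\#G$ is odd, and take $M$ and $a$ as in Lemma \ref{level}. By \eqref{Pi}, $x+a$ is a unimodular eigenvector of $\Pi$ in $\phi[M]$, with eigenvalue $a$. Complete it to a basis, using the eigenvector $x-a$ if $p$ is odd. In this basis $\Pi$ is upper triangular, and it is diagonal if $p$ is odd. Let $\sigma\in\cG$ be the image of $(\Pi,1)$, an odd element of order $2$, and put
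$$H=\langle\sigma,\Delta(G)\rangle.$$

If $(g,d)$ represents an element of $H$, then $g$ is upper triangular on $\phi[M]$. Let $g_{11}$ be its first diagonal entry. The homomorphism $(g,d)\mapsto a^{-d}g_{11}$ is trivial on $\zeta$. It defines a map $\chi:H\to G$ with $\chi(\sigma)=1$ and $\chi(\Delta(b))=b$. Its kernel is therefore the normal closure of $\sigma$ in $H$, which lies in $H_0$.

Conversely, the decomposition groups of the infinite places have order $2$, so their intersections with $H$ lie in $\ker\chi$. An element of $H$ in an inertia group is not odd. It thus lies in the subgroup of $\SL_2(A/M)$ generated by $\Delta(G)$ and $\sigma\Delta(G)\sigma^{-1}$, and it is a transvection by Proposition \ref{places}(b). If $p=2$, its order divides $2$, so it lies in $\ker\chi$. If $p$ is odd, then $\sigma$ commutes with $\Delta(G)$, and the element is trivial by Lemma \ref{diagonal}. Hence $H_0=\ker\chi$ and $H/H_0\cong G$.

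\subsection{Groups of even order in odd characteristic}\label{even}

Suppose that $\#G$ is even and $p$ is odd, and again take $M$ and $a$ as in Lemma \ref{level}. The map $(\gamma,d)\mapsto(a^{-d}\gamma,\,d\bmod2)$ is an isomorphism $\cD\cong\SL_2(A/M)\times\Z/2\Z$. Choose a surjection $\eta:G\to\Z/2\Z$, and put
$$H=\{(\Delta(b),\eta(b)):b\in G\}.$$
This group contains an odd element and no nontrivial transvection. Hence $H/H_0=H\cong G$.

\subsection{Groups of even order in characteristic $2$}\label{two}

Suppose that $\#G$ is even and $p=2$. Now $T$ is not a square modulo the square of any prime, so the last construction is not available. We use instead a larger group whose transvections remove exactly the unwanted elements.

Write $G=G_1\times G_2$, where $G_1$ has odd order and $G_2$ is a $2$-group. Let $2n$ be the exponent of $G_2$, and let $s+1$ be its rank. Apply Lemma \ref{level} to $G_1$, and call the result $M_1$. Choose a prime $\ell\nmid T(T-1)M_1$ of degree greater than $s$, and put
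$$M=M_1\ell^{2n+1},\qquad B=A/\ell^{2n+1}.$$
Let $\kappa\subset B$ be the coefficient field, and let $\theta\in\kappa^\times$ be the residue of $T$. Put $w=T/\theta$ and $\pi=w-1$. Since $\theta$ is a simple root of $\ell$, we have $B=\kappa[\pi]/(\pi^{2n+1})$. Both $\theta\in\kappa$ and $T\in A/M_1$ are squares. Dividing $\gamma$ by the $d$-th powers of their square roots gives an isomorphism
$$\cD\cong\SL_2(A/M_1)\times\cD',\qquad \cD'=\{(\gamma,d)\in\GL_2(B)\times\Z:\det\gamma=w^d\}\big/\langle(w,2)\rangle,$$
which preserves $d$ and is the identity on $\SL_2(A/M)$.

Let $J=\F_2\pi^n+\pi^{n+1}B$. For $c\in B$, we have
\begin{equation}\label{J}
c\in J\quad\Longleftrightarrow\quad c^2\in\F_2\pi^{2n}.
\end{equation}
The set $1+J$ is a subgroup of $1+\pi B$ containing $1+\pi^{2n}B$. Define the abelian groups
$$V=(1+\pi B)/(1+J),\qquad Q=(V\times\Z)\big/\langle(w,2)\rangle.$$

\begin{lemma}\label{embed}
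The group $Q$ has a subgroup isomorphic to $G_2$ that contains $h=(1,1)$.
\end{lemma}

\begin{proof}
Choose $c_1,\dots,c_s\in\kappa$ so that $1,c_1,\dots,c_s$ are linearly independent over $\F_2$, and put $v_i=1+c_i\pi$. As $n$ is a power of $2$, we have $w^n=1+\pi^n$ and $v_i^n=1+c_i^n\pi^n$. So $w^n=v_i^{2n}=1$ in $V$, and $w,v_1,\dots,v_s$ define a homomorphism
$$\Z/n\Z\times(\Z/2n\Z)^s\longrightarrow V.$$
An element of order $2$ maps to a nonempty product of distinct elements among the $v_i^n$ and, if $n>1$, the element $w^{n/2}=1+\pi^{n/2}$. If $w^{n/2}$ occurs, the product is not $1$ modulo $\pi^n$. If it does not occur, the coefficient of $\pi^n$ is not in $\F_2$, because $1,c_1^n,\dots,c_s^n$ are linearly independent. The homomorphism is therefore injective.

Since $h^2=(w^{-1},0)$, the elements $h,v_1,\dots,v_s$ each have order $2n$ and together generate a subgroup of $Q$ of order $(2n)^{s+1}$. They thus form a basis of a copy of $(\Z/2n\Z)^{s+1}$. The element $h$ and suitable powers of the $v_i$ generate a copy of $G_2$.
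\end{proof}

The set $\Lambda=\F_2+\pi B$ is a subring of $B$, and $\F_2\pi^{2n}$ is an ideal of $\Lambda$. Let $\cP\subset\cD'$ be the subgroup of classes $(\gamma,d)$ with
$$\gamma=\mat{\alpha}{\beta}{\xi}{\delta},\qquad \alpha,\delta\in1+\pi B,\quad \beta\in\F_2\pi^{2n},\quad\xi\in\Lambda.$$
The entry $\alpha$ is multiplicative modulo $\pi^{2n}$. So $\chi(\gamma,d)=(\alpha,d)$ defines a homomorphism $\chi:\cP\to Q$, and the diagonal matrices show that it is surjective.

\begin{lemma}\label{kernel}
The kernel of $\chi$ is the subgroup generated by the transvections in $\cP$.
\end{lemma}

\begin{proof}
The kernel consists of the elements $(\gamma,0)\in\cP$ with $\alpha\in1+J$. A transvection has trace $0$ and determinant $1$, so it satisfies $(\alpha+1)^2=\beta\xi\in\F_2\pi^{2n}$. It lies in the kernel by \eqref{J}.

Conversely, every $(\gamma,0)\in\cP$ factors as
$$\gamma=\mat{1}{0}{\xi/\alpha}{1}\mat{\alpha}{0}{0}{\alpha^{-1}}\mat{1}{\beta/\alpha}{0}{1},$$
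and the outer factors are transvections in $\cP$. It therefore suffices to find, for each $c\in J$, one transvection in $\cP$ with $\alpha=1+c$. The matrix
$$\mat{1+c}{c^2}{1}{1+c}$$
has determinant $1$, lies in $\cP$ by \eqref{J}, and fixes the column vector $(c,1)^\top$.
\end{proof}

Regard $G_2$ as a subgroup of $Q$ by Lemma \ref{embed}, and put
$$H=\Delta(G_1)\times\chi^{-1}(G_2)\subset\SL_2(A/M_1)\times\cD'.$$
This group contains an odd element because $h\in G_2$. By Lemmas \ref{diagonal} and \ref{kernel}, its transvections generate $1\times\ker\chi$. Hence $H/H_0\cong G_1\times G_2=G$.

\section{Proofs of Theorems \ref{main}--\ref{ur} and Corollary \ref{curves}}

\subsection{Proof of Theorems \ref{main} and \ref{ur}}

For part (a), take $r=q$, and let $H$ be the group of \S\ref{odd}, \S\ref{even} or \S\ref{two}, according to the parities of $\#G$ and $p$. For part (b), take $r=\sqrt q$, and let $H$ be the group \eqref{H1}. By Proposition \ref{subfield}, the field $K=L^H$ is a function field over $\F_q$ with infinite places of the required kind, and $\Gal(K^{\rm ur}/K)\cong G$. Since $G$ is abelian, $\Cl(K)\cong G$ and $K^{\rm ur}$ is the Hilbert class field of $K$. This field has class number one because $(K^{\rm ur})^{\rm ur}=K^{\rm ur}$.

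It remains to see that infinitely many fields arise. In every case, $H$ fixes a line in $\phi[\ell_0]$, where $\ell_0$ is the prime of Lemma \ref{level}(a). The subgroup $\SL_2(A/M)$ of $\Gal(L/\F_q(t))$ permutes these lines transitively. Hence
$$[K:\F_q(t)]\ge r^{\deg\ell_0}+1,$$
and the right-hand side can be made arbitrarily large. The field $K$ has at least $\frac12[K:\F_q(t)]$ places of degree at most $2$. By the Weil bound, its genus tends to infinity with $\deg\ell_0$. \hfill$\square$

\subsection{Proof of Corollary \ref{curves}}

Take $r=\sqrt q$ and $H$ as in \eqref{H1}, and let $C$ be the curve with function field $K=L^H$. Let $L_0$ be the field obtained in Section 2 when $M$ is replaced by $\ell_0$. The group $H$ acts trivially on $\Fb$ and on $\phi[(T-1)\ell_0]$, so $L_0\subset K$. By Proposition \ref{places}(a), applied to $L_0$, every rational point of $C$ lies above $t=\infty$. Since $K$ is totally real, $C(\F_q)$ is exactly the set of infinite places. Therefore
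$$G\cong\Cl(K)\cong\operatorname{Pic}(C)\big/\langle[P]:P\in C(\F_q)\rangle\cong\operatorname{Jac}(C)(\F_q)\big/\langle[P-Q]:P,Q\in C(\F_q)\rangle.$$
The genus of $C$ tends to infinity with $\deg\ell_0$, as above. \hfill$\square$

\end{document}
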